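\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amscd,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\free}{free}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\FP}[1]{\mathcal{FP}_{#1}}
\newcommand{\Inj}[1]{\mathcal{FP}_{#1}\textnormal{-Inj}}
\newcommand{\tFP}[1]{$\mathrm{FP}_{#1}$}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bQ}{\mathbf{Q}}

\begin{document}

\title{Direct unions of injectives and $n$-coherent categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

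\begin{abstract}
We give a short, self-contained proof of the characterization of $n$-coherent Grothendieck categories due to Bravo, Gillespie and P\'erez. It rests on a criterion valid in every Grothendieck category: a finitely generated object $F$ is of type \tFP{n} exactly when $\Ext^k(F,U)=0$ for $1\le k\le n$ and every direct union $U$ of injective objects.

The proof needs neither Yoneda extensions nor the completeness of a cotorsion pair, and it treats all $0\le n\le\infty$ together. It also shows that a finitely generated object which is $\Ext^1$-orthogonal to the FP-injectives is finitely presented, a point that those authors left open for general Grothendieck categories.
\end{abstract}

\maketitle

\section*{Introduction}

The letter $\G$ always stands for a Grothendieck category. The examples to keep in mind are modules over a ring and quasi-coherent sheaves on a scheme. In view of the second, we never assume that $\G$ has enough projectives.

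Noetherian and coherent rings are the first two steps of Costa's hierarchy of $n$-coherent rings \cite{Costa}. Bravo and P\'erez \cite{BPe} described these rings in terms of modules of type \tFP{n} and of \tFP{n}-injective modules. Bravo, Gillespie and P\'erez then carried the description over to Grothendieck categories. Their main result, \cite[Theorem~4.7]{BGP}, lists nine conditions that characterize $n$-coherence. Without projective resolutions, objects of type \tFP{n} are defined by asking that certain Ext functors preserve direct limits, and the work in the theorem lies in handling this definition.

The original proof depends on the injectivity of a comparison map for $\Ext^n$, obtained in \cite[Appendix~A]{BGP} by a long computation with Yoneda extensions. Parra, Saor\'in and Virili \cite[Proposition~1.6]{PSV} found a brief argument for this fact. The simplest proof of the theorem known to us is that of \cite{BGP} with their argument substituted. It still draws on:
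\begin{enumerate}
\item a criterion of Bravo and Parra \cite[Theorem~B.1]{BPa} for an object to be of type \tFP{n}, available for $n\ge2$;
\item the functorial completeness of the \tFP{n}-injective cotorsion pair, which comes from a Baer-type criterion and the small object argument \cite{Hovey}, together with a reduction to well-ordered direct limits;
\item a lemma of Gillespie \cite[Lemma~3.6]{Gillespie} on Yoneda $2$-extensions;
\item separate results on direct limits of injectives for $n=0$, and of FP-injectives for $n=1$ \cite[Proposition~B.3]{Stovicek}.
\end{enumerate}

Our goal is to prove the whole theorem from textbook facts. The idea is to test finiteness against direct \emph{unions} of injectives, in place of the direct \emph{limits} of injectives used in \cite{BPa} and \cite[Lemma~1.5]{PSV}, and to go one degree higher. Theorem~\ref{thm:test} says that, for $F$ finitely generated,
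\[
F\in\FP{n}\iff \Ext^k(F,U)=0 \text{ for } 1\le k\le n \text{ and all such unions } U.
\]
This change has three effects. The test starts from finitely generated objects, so it holds for every $n\ge 0$. It reaches degree $n$, so the closure properties of $\FP{n}$ can be read from a long exact sequence with no further lemma on comparison maps. Finally, the test objects are always FP-injective, which direct limits of injectives need not be. Hypotheses on \tFP{n}-injectives therefore apply to them at once, even for $n=1$. In this way the test replaces (1), (2), (4) and the injectivity lemma, while a few lines with an injective resolution replace (3).

Several of the ideas have a history. Homological tests for type \tFP{n} over a ring go back to Brown \cite{Brown} and Strebel \cite{Strebel}. For modules, the case $n=1$ of our test is in essence a theorem of Enochs \cite{Enochs}, and our use of the eventually vanishing part of a product of injectives is modelled on that case. Breaz and \v{Z}emli\v{c}ka \cite{BZ} compare direct unions with direct limits for $\Ext^1$. The embedding in Lemma~\ref{lem:basic} is the usual embedding of a diagram into a coinduced one, and dimension shifting on direct systems is the method of \cite{BPa,PSV}. Proposition~\ref{prop:vanishing} follows the idea of \cite[Proposition~B.3]{Stovicek} and \cite[Lemma~3.6]{Gillespie}. The formal implications in the last section are handled as in \cite{BGP}. None of these results is assumed. Our contribution is the test by direct unions in an arbitrary Grothendieck category and the resulting route through the theorem.

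The paper is arranged as follows. Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:FPn} proves the test and deduces the closure properties of objects of type \tFP{n}. Section~\ref{sec:inj} contains two results on \tFP{n}-injective objects. In Section~\ref{sec:coh} we state and prove the characterization, Theorem~\ref{thm:main}.

\section{Preliminaries and conventions}\label{sec:prelim}

Our general references are \cite[Chapter~V]{Stenstrom} and \cite{Weibel}.

\subsection*{Grothendieck categories}

Direct limits in $\G$ are exact, and $\G$ has products and enough injectives. Products and direct summands of injectives are injective. We compute $\Ext^k=\Ext^k_{\G}$ with injective resolutions and put $\Ext^k=0$ for $k<0$. Given an object $Y$, we choose \emph{cosyzygies} by setting $\Sigma^0Y=Y$ and letting $\Sigma^{m+1}Y$ be the cokernel of an embedding of $\Sigma^mY$ into an injective. Then
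\begin{equation}\label{eq:shift}
\Ext^1(-,\Sigma^mY)\cong\Ext^{m+1}(-,Y)\qquad(m\ge0).
\end{equation}

\subsection*{Finitely generated objects}

A \emph{direct union} is the sum $\bigcup_iX_i=\varinjlim X_i$ of an increasing family of subobjects indexed by a directed set. An object $F$ is \emph{finitely generated} if $F=\bigcup_iF_i$ forces $F=F_i$ for some $i$. This is the same as asking that $\Hom(F,-)$ preserve direct unions. Quotients and extensions of finitely generated objects are finitely generated. See \cite[Lemma~V.3.1 and Proposition~V.3.2]{Stenstrom} for these facts.

\subsection*{The four lemmas}

Consider a morphism between two five-term exact sequences of abelian groups, with components $v_1,\dots,v_5$. If $v_1$ is surjective and $v_2,v_4$ are injective, then $v_3$ is injective. If $v_2,v_4$ are surjective and $v_5$ is injective, then $v_3$ is surjective \cite[Exercise~1.3.3]{Weibel}.

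\subsection*{Notation}

For a set of objects $\Sc$, the finite direct sums of members of $\Sc$ form the class $\free(\Sc)$. For a class $\mathcal Y$, we write ${}^{\perp_1}\mathcal Y$ for the class of all $X$ with $\Ext^1(X,Y)=0$ for every $Y\in\mathcal Y$. A class is \emph{thick} if it is closed under direct summands, extensions, kernels of epimorphisms between its objects, and cokernels of monomorphisms between its objects. Unless otherwise stated, $0\le n\le\infty$, with $\infty\pm1=\infty$. The degree $k$ is always an integer.

\section{Objects of type \tFP{n} and direct unions of injectives}\label{sec:FPn}

In this section $\G$ is arbitrary. An object $F$ and a direct system $\bX=\{X_i\}_{i\in I}$ determine comparison maps
\[
\xi_k^{\bX}\colon\varinjlim\Ext^k(F,X_i)\longrightarrow\Ext^k(F,\varinjlim X_i).
\]

\begin{definition}[{\cite{BGP}}]
For $n\ge1$, the object $F$ is \textbf{of type \tFP{n}} if $\xi_k^{\bX}$ is bijective for every $\bX$ and every $k<n$. The objects \textbf{of type \tFP{0}} are the finitely generated ones. We write $\FP{n}$ for the class of objects of type \tFP{n}, and $\FP{-1}$ for the class of all objects. The category $\G$ is \textbf{locally type \tFP{n}} if $\FP{n}$ contains a generating set.
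\end{definition}

Thus $\FP{1}$ consists of the finitely presented objects, and $\FP{n}\subseteq\FP{n-1}$ for all $n$.

\subsection*{The test objects}

Let $\U$ be the class of direct unions $U=\bigcup_iU_i$ in which every $U_i$ is injective. A morphism from a finitely generated object to $U$ factors through some $U_i$. Hence:
\begin{equation}\label{eq:extend}
\parbox{0.82\textwidth}{If $A\subseteq B$ with $A$ finitely generated, and $U\in\U$, then every morphism $A\to U$ extends to $B$.}
\end{equation}

Call a direct system \emph{basic} if it has the form $\bQ=\{E/U_i\}_{i\in I}$, where $E$ is injective, $\{U_i\}_{i\in I}$ is an increasing family of injective subobjects of $E$, and the transition maps are the projections. Its direct limit is $E/U$, where $U=\bigcup_iU_i\in\U$. Every $U\in\U$ arises in this way, since $U$ embeds in an injective.

\begin{lemma}[basic systems]\label{lem:basic}\
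\begin{enumerate}
\item Every direct system embeds in a basic system over the same directed set.
\item If $F$ is finitely generated and $\bQ=\{E/U_i\}$ is basic, then for every $k\ge0$ the map $\xi_k^{\bQ}$ is injective, with cokernel $\Ext^{k+1}(F,U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\{X_i\}_{i\in I}$ have transition maps $f_{ij}\colon X_i\to X_j$. Choose monomorphisms $e_l\colon X_l\to E_l$ into injectives, and put
\[
E=\prod_{l\in I}E_l,\qquad U_i=\prod_{l\not\ge i}E_l,\qquad\text{so that}\qquad E/U_i=\prod_{l\ge i}E_l .
\]
The $U_i$ are injective subobjects of $E$ and increase with $i$. The morphism $X_i\to E/U_i$ with components $e_lf_{il}$, for $l\ge i$, is monic because its $i$-th component is $e_i$. These morphisms commute with the transition maps, since $e_lf_{jl}f_{ij}=e_lf_{il}$ for $i\le j\le l$.

(2) Each sequence $0\to U_i\to E\to E/U_i\to0$ splits, so $E/U_i$ is injective. For $k\ge1$, the source of $\xi_k^{\bQ}$ is therefore zero, and its target is $\Ext^k(F,E/U)\cong\Ext^{k+1}(F,U)$.

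For $k=0$, the splittings and the finite generation of $F$ give
\[
\varinjlim\Hom(F,E/U_i)=\varinjlim\frac{\Hom(F,E)}{\Hom(F,U_i)}=\frac{\Hom(F,E)}{\Hom(F,U)} .
\]
The claim now follows from the exact sequence
\[
0\to\Hom(F,U)\to\Hom(F,E)\to\Hom(F,E/U)\to\Ext^1(F,U)\to0.\qedhere
\]
\end{proof}

\begin{theorem}[test for type \tFP{n}]\label{thm:test}
An object $F$ is of type \tFP{n} if, and only if, it is finitely generated and $\Ext^k(F,U)=0$ for all $U\in\U$ and all $1\le k\le n$.
\end{theorem}

\begin{proof}
For $n=0$ there is nothing to prove, so let $n\ge1$. We may assume that $F$ is finitely generated. By Lemma~\ref{lem:basic}(2), the vanishing condition says exactly that $\xi_k^{\bQ}$ is surjective for every basic $\bQ$ and every $k<n$. In particular it is necessary.

Conversely, assume the condition. By Lemma~\ref{lem:basic}(1), any direct system $\bX$ fits in an exact sequence of direct systems $0\to\bX\to\bQ\to\bY\to0$ with $\bQ$ basic. Write $H^k(\bX)$ and $T^k(\bX)$ for the source and the target of $\xi_k^{\bX}$. Since direct limits are exact, we have a commutative diagram with exact rows:
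\[
\minCDarrowwidth18pt
\begin{CD}
H^{k-1}(\bQ) @>>> H^{k-1}(\bY) @>>> H^k(\bX) @>>> H^k(\bQ) @>>> H^k(\bY)\\
@VV{\xi_{k-1}^{\bQ}}V @VV{\xi_{k-1}^{\bY}}V @VV{\xi_k^{\bX}}V @VV{\xi_k^{\bQ}}V @VV{\xi_k^{\bY}}V\\
T^{k-1}(\bQ) @>>> T^{k-1}(\bY) @>>> T^k(\bX) @>>> T^k(\bQ) @>>> T^k(\bY).
\end{CD}
\]
We make two inductions on $k$, each for all direct systems at once. Both start at $k=-1$, where the groups are zero.

First, $\xi_k^{\bX}$ is injective for $k\le n$. Indeed, $\xi_{k-1}^{\bQ}$ is surjective by assumption, $\xi_{k-1}^{\bY}$ is injective by induction, and $\xi_k^{\bQ}$ is injective by Lemma~\ref{lem:basic}(2).

Second, $\xi_k^{\bX}$ is surjective for $k<n$. Indeed, $\xi_{k-1}^{\bY}$ is surjective by induction, $\xi_k^{\bQ}$ is surjective by assumption, and $\xi_k^{\bY}$ is injective by the first step. Hence $F\in\FP{n}$.
\end{proof}

\subsection*{Closure properties}

The next statement is \cite[Proposition~2.8]{BGP}, extended to arbitrary $\G$ in \cite[Lemma~1.7]{PSV}. We derive it from the test.

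\begin{proposition}[short exact sequences and $\FP{n}$]\label{prop:closure}
The class $\FP{n}$ is closed under direct summands. For an exact sequence $0\to A\to B\to C\to0$, the following hold.
\begin{enumerate}
\item If $A,C\in\FP{n}$, then $B\in\FP{n}$.
\item If $A\in\FP{n-1}$ and $B\in\FP{n}$, then $C\in\FP{n}$.
\item If $B\in\FP{n-1}$ and $C\in\FP{n}$, then $A\in\FP{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:test} throughout, and fix $U\in\U$. Finite generation and the vanishing of $\Ext^k(-,U)$ both pass to summands and to extensions. This proves the first assertion and (1).

(2) The quotient $C$ is finitely generated. For $1\le k\le n$ we have an exact sequence
\[
\Ext^{k-1}(A,U)\xrightarrow{\ \delta\ }\Ext^k(C,U)\longrightarrow\Ext^k(B,U)=0 .
\]
If $k\ge2$, the source of $\delta$ is zero. If $k=1$, then $n\ge1$, so $A$ is finitely generated and $\delta=0$ by \eqref{eq:extend}. In both cases $\Ext^k(C,U)=0$.

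(3) We may assume $n\ge1$. For $1\le k\le n-1$, the group $\Ext^k(A,U)$ lies between $\Ext^k(B,U)=0$ and $\Ext^{k+1}(C,U)=0$ in the long exact sequence, so it vanishes.

It remains to see that $A$ is finitely generated, and here we use the classical argument (compare \cite[Proposition~V.3.4]{Stenstrom}). Let $A=\bigcup_iA_i$. Since $C=\varinjlim B/A_i$ is finitely presented, its identity factors through some $B/A_i$. The sequence $0\to A/A_i\to B/A_i\to C\to0$ then splits. So $A/A_i$ is a quotient of $B$, and is finitely generated. As $A/A_i=\bigcup_{j\ge i}A_j/A_i$, we get $A=A_j$ for some $j$.
\end{proof}

\section{\tFP{n}-injective objects}\label{sec:inj}

We now compare $\U$ with the objects that are injective relative to $\FP{n}$. The category $\G$ is still arbitrary.

\begin{definition}[{\cite{BGP}}]
An object $Y$ is \textbf{\tFP{n}-injective} if $\Ext^1(F,Y)=0$ for every $F\in\FP{n}$. These objects form the class $\Inj{n}$. The cotorsion pair $({}^{\perp_1}(\Inj{n}),\Inj{n})$ is \textbf{hereditary} if $\Ext^k(X,Y)=0$ for all $k\ge1$, $X\in{}^{\perp_1}(\Inj{n})$ and $Y\in\Inj{n}$.
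\end{definition}

The \tFP{1}-injectives are also called FP-injective. Note that $\FP{n}\subseteq{}^{\perp_1}(\Inj{n})$ by definition.

\begin{proposition}[from $\FP{n}$ to $\FP{n+1}$]\label{prop:step}
For every $n$,
\[
\FP{n+1}=\FP{n}\cap{}^{\perp_1}(\Inj{n+1}).
\]
\end{proposition}

\begin{proof}
The inclusion $\subseteq$ and the case $n=\infty$ are clear. Let $n$ be finite, let $F$ belong to the right-hand side, and let $U\in\U$. By Theorem~\ref{thm:test} and \eqref{eq:shift}, the object $\Sigma^nU$ is \tFP{n+1}-injective. Hence $\Ext^{n+1}(F,U)\cong\Ext^1(F,\Sigma^nU)=0$. Since $F\in\FP{n}$, Theorem~\ref{thm:test} gives the vanishing in degrees $1,\dots,n$ as well, and then shows that $F\in\FP{n+1}$.
\end{proof}

\begin{remark}
For $n\ge1$ this is \cite[Proposition~3.8]{BGP}. The case $n=0$, namely $\FP{1}=\FP{0}\cap{}^{\perp_1}(\Inj{1})$, is left open for general Grothendieck categories in \cite[Remark~3.9]{BGP}.
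\end{remark}

Generators need not be projective, but each individual Ext class out of a finitely generated object dies on a suitable finite sum of them. This is enough for dimension shifting in the first variable.

\begin{proposition}[vanishing of higher Ext]\label{prop:vanishing}
Let $\Sc$ be a generating set. Suppose that every epimorphism $P\to F$ with $P\in\free(\Sc)$ and $F\in\FP{n}$ has its kernel in $\FP{n}$. Then:
\begin{enumerate}
\item $\Ext^k(F,Y)=0$ for all $F\in\FP{n}$, $Y\in\Inj{n}$ and $k\ge1$;
\item $\U\subseteq\Inj{n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F\in\FP{n}$, let $Y$ be any object, and let $\alpha\in\Ext^k(F,Y)$ with $k\ge1$. Take an injective resolution $E^\bullet$ of $Y$. Represent $\alpha$ by a morphism $f\colon F\to Z$, where $Z$ is the image of $E^{k-1}\to E^k$. Pulling back $E^{k-1}\to Z$ along $f$ gives an epimorphism $W\to F$.

Now $W$ is a quotient of a direct sum of objects of $\Sc$, and $F$ is finitely generated. So there is a finite subsum $P$ for which the composite $p\colon P\to W\to F$ is epic. The morphism $fp$ lifts to $E^{k-1}$, which means that $p^*\alpha=0$. Therefore $\alpha$ is in the image of the connecting map
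\[
\delta\colon\Ext^{k-1}(K,Y)\longrightarrow\Ext^k(F,Y),\qquad K=\ker p,
\]
and $K\in\FP{n}$ by hypothesis.

Part (1) follows by induction on $k$, for all $F\in\FP{n}$ at once. The case $k=1$ is the definition of $\Inj{n}$, and for $k\ge2$ the source of $\delta$ is zero. For (2), take $k=1$ and $Y\in\U$. Since $K$ is finitely generated, $\delta=0$ by \eqref{eq:extend}, and so $\alpha=0$.
\end{proof}

\section{$n$-coherent categories}\label{sec:coh}

We recall the last definitions needed for the theorem.

\begin{definition}[{\cite{BGP}}]
An object is \textbf{$n$-coherent} if it is of type \tFP{n} and all its subobjects of type \tFP{n-1} are of type \tFP{n}. These objects form the class $\Cn$. The category $\G$ is \textbf{$n$-coherent} if it is locally type \tFP{n} and $\Cn=\FP{n}$.
\end{definition}

The $0$-coherent objects are the noetherian ones, and the $1$-coherent objects are the coherent ones. The category $\G$ is \emph{locally noetherian}, or \emph{locally coherent}, if it has a generating set of such objects.

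\begin{theorem}[criteria for $n$-coherence; {\cite[Theorem~4.7]{BGP}}]\label{thm:main}
Let $0\le n\le\infty$, and let $\G$ be locally type \tFP{n}. Conditions \textup{(a)--(e)}, \textup{(h)} and \textup{(i)} below are equivalent. If $n\ge1$, all nine conditions are equivalent.
\begin{itemize}
\item[(a)] $\G$ is $n$-coherent.
\item[(b)] Every epimorphism between objects of $\FP{n}$ has its kernel in $\FP{n}$.
\item[(c)] $\FP{n}$ is thick.
\item[(d)] $\G$ has a generating set $\Sc\subseteq\Cn$, and one of the following holds:
\begin{itemize}
\item[(d1)] $\Cn$ is closed under extensions;
\item[(d2)] $\Cn$ is closed under finite direct sums;
\item[(d3)] $\free(\Sc)\subseteq\Cn$.
\end{itemize}
\item[(e)] $\FP{n}=\FP{\infty}$.
\item[(f)] Every monomorphism between objects of $\Inj{n}$ has its cokernel in $\Inj{n}$.
\item[(g)] The cotorsion pair $({}^{\perp_1}(\Inj{n}),\Inj{n})$ is hereditary.
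\item[(h)] $\Inj{n}=\Inj{\infty}$.
\item[(i)] $\Inj{n+1}\subseteq\Inj{n}$.
\end{itemize}
Moreover, $\G$ is $0$-coherent exactly when it is locally noetherian, and $1$-coherent exactly when it is locally coherent.
\end{theorem}

\begin{remark}
Two comments relate this statement to the original.
\begin{enumerate}
\item In \cite{BGP}, conditions (h) and (i) are included only for $n\ge1$. For modules and $n=0$, the equivalence of (a) and (i) is due to Megibben \cite{Megibben}.
\item The equivalence of (d1), (d2) and (d3) for a given generating set $\Sc\subseteq\Cn$ is \cite[Lemma~4.4]{BGP}. We do not assume it. The proof below gives it, by showing (d1) $\Rightarrow$ (d2) $\Rightarrow$ (d3) $\Rightarrow$ (a) $\Rightarrow$ (d1).
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove, for every $n$, the cycle
\[
\text{(e)}\Rightarrow\text{(h)}\Rightarrow\text{(i)}\Rightarrow\text{(c)}\Rightarrow\text{(b)}\Rightarrow\text{(a)}\Rightarrow\text{(d)}\Rightarrow\text{(e)}.
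\]
The implications (e) $\Rightarrow$ (h) and (c) $\Rightarrow$ (b) are immediate. So is (h) $\Rightarrow$ (i), because $\Inj{n+1}\subseteq\Inj{\infty}$.

\smallskip
(i) $\Rightarrow$ (c). By (i) we have $\FP{n}\subseteq{}^{\perp_1}(\Inj{n+1})$, so $\FP{n}=\FP{n+1}$ by Proposition~\ref{prop:step}. Proposition~\ref{prop:closure}(3), applied with $n+1$, now gives closure under kernels of epimorphisms. The other parts of that proposition give the rest of thickness.

\smallskip
(b) $\Rightarrow$ (a). Let $A\subseteq B$ with $A\in\FP{n-1}$ and $B\in\FP{n}$. Then $B/A\in\FP{n}$ by Proposition~\ref{prop:closure}(2), so $A\in\FP{n}$ by (b).

\smallskip
(a) $\Rightarrow$ (d). The class $\Cn=\FP{n}$ contains a generating set by hypothesis, and it satisfies (d1) by Proposition~\ref{prop:closure}(1).

\smallskip
(d) $\Rightarrow$ (e). Clearly (d1) $\Rightarrow$ (d2) $\Rightarrow$ (d3), so assume (d3). Let $P\to F$ be an epimorphism with $P\in\free(\Sc)$ and $F\in\FP{n}$. Its kernel is in $\FP{n-1}$ by Proposition~\ref{prop:closure}(3), and hence in $\FP{n}$ because $P$ is $n$-coherent. Thus Proposition~\ref{prop:vanishing} applies. Its two parts give $\Ext^k(F,U)=0$ for all $F\in\FP{n}$, $U\in\U$ and $k\ge1$. By Theorem~\ref{thm:test}, $\FP{n}=\FP{\infty}$.

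\smallskip
Now let $n\ge1$. We prove (d) $\Rightarrow$ (f) $\Rightarrow$ (g) $\Rightarrow$ (e).

\smallskip
(d) $\Rightarrow$ (f). Let $Y\subseteq Y'$ both be \tFP{n}-injective, and let $F\in\FP{n}$. We have just seen that Proposition~\ref{prop:vanishing} applies. So the outer terms of the exact sequence
\[
\Ext^1(F,Y')\to\Ext^1(F,Y'/Y)\to\Ext^2(F,Y)
\]
vanish, and $Y'/Y\in\Inj{n}$.

\smallskip
(f) $\Rightarrow$ (g). By (f), all cosyzygies of an \tFP{n}-injective object are \tFP{n}-injective. Now apply \eqref{eq:shift}.

\smallskip
(g) $\Rightarrow$ (e). Since $n\ge1$, Theorem~\ref{thm:test} gives $\U\subseteq\Inj{n}$. By (g), $\Ext^k(F,U)=0$ for all $F\in\FP{n}$, $U\in\U$ and $k\ge1$. So $\FP{n}=\FP{\infty}$, again by Theorem~\ref{thm:test}.

\smallskip
For the last assertion, let $n\in\{0,1\}$. A category with a generating set in $\Cn$ is locally type \tFP{n}. By (a) $\Leftrightarrow$ (d), it is therefore enough to recall why (d1) is automatic for these $n$. Let $0\to A\to B\to C\to0$ be exact with $A,C\in\Cn$. Then $B\in\FP{n}$ by Proposition~\ref{prop:closure}(1). Let $D\subseteq B$ belong to $\FP{n-1}$. Since $\FP{-1}$ and $\FP{0}$ are closed under quotients, the image of $D$ in $C$ is in $\FP{n-1}$, and hence in $\FP{n}$. By Proposition~\ref{prop:closure}(3), the subobject $D\cap A$ of $A$ is in $\FP{n-1}$, and hence in $\FP{n}$. So $D\in\FP{n}$ by Proposition~\ref{prop:closure}(1), and $B\in\Cn$.
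\end{proof}

\end{document}
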